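\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{An Elementary Proof of the Exponential Moment Criteria for First Passage Times and Numbers of Visits of Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a real random walk whose step $X$ can be negative. Iksanov and Meiners proved that its first passage time above a level, and its number of visits below that level, have a finite exponential moment of order $a>0$ exactly when $\inf_{t\geq0}\E e^{-tX}\leq e^{-a}$. We give a self-contained proof of about one page, which covers the critical value of $a$ and yields an explicit bound on the moments. It uses no change of measure, no renewal theory, no fluctuation identity and no limit theorem for random walks. We also give short proofs of their criterion for the last exit time and of their asymptotic formulae.
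\end{abstract}

\section{Introduction and main results}

Let $S_0:=0$ and $S_n:=X_1+\ldots+X_n$, where $X=X_1,X_2,\ldots$ are independent, identically distributed real random variables. Our only standing assumption is
\[
\Prob\{X<0\}>0.
\]
With a level $x\in\R$ we associate the \emph{first passage time}, the \emph{number of visits} and the \emph{last exit time},
\begin{gather*}
\tau(x):=\inf\{n\geq0:S_n>x\},\qquad N(x):=\#\{n\geq1:S_n\leq x\},\\
\rho(x):=\sup\{n\geq0:S_n\leq x\},
\end{gather*}
where $\inf\emptyset:=\infty$ and $\sup\emptyset:=0$. We abbreviate $\tau(0)$ to $\tau$.

For walks with finite positive mean, Heyde \cite{Heyde} showed that $\tau(x)$ has some finite exponential moment exactly when $X^-$ has one. Iksanov and Meiners \cite{IM} determined all admissible exponents, with no assumption on the mean. Their answer involves
\[
\varphi(t):=\E e^{-tX}\in(0,\infty],\quad t\geq0,
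\qquad\text{and}\qquad R:=-\log\inf_{t\geq0}\varphi(t).
\]
The function $\varphi$ is lower semicontinuous by Fatou's lemma, tends to $\infty$ as $t\to\infty$, and is strictly convex where finite. It therefore has a unique minimizer $\gamma_0\geq0$. On $[0,\gamma_0]$ it is strictly decreasing and, by dominated convergence, continuous. Thus for $0<a\leq R$ there is exactly one $\gamma\in(0,\gamma_0]$ with
\begin{equation}\label{eq:gamma}
\varphi(\gamma)=e^{-a}.
\end{equation}

The purpose of this note is to give a simple proof of the following result, which is \cite[Theorem 1.2]{IM} supplemented by the bound \eqref{eq:bound}.

\begin{thm}\label{thm:main}
For $a>0$, these four statements are equivalent:
\begin{align}
\sum_{n\geq1}\frac{e^{an}}{n}\Prob\{S_n\leq x\}&<\infty\quad\text{for some/all }x\geq0;\label{c:series}\\
\E e^{a\tau(x)}&<\infty\quad\text{for some/all }x\geq0;\label{c:tau}\\
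\E e^{aN(x)}&<\infty\quad\text{for some/all }x\geq0;\label{c:N}\\
a&\leq R.\label{c:R}
\end{align}
If they hold and $L\geq0$ is so large that $\Prob\{X>L\}\leq(1-e^{-a})/2$, then
\begin{equation}\label{eq:bound}
\E e^{a\tau(x)}\leq\E e^{a(N(x)+1)}\leq\frac{2\,e^{\gamma(x+L)}}{1-e^{-a}},\qquad x\geq0.
\end{equation}
\end{thm}

The delicate case is $a=R$, where Markov's inequality bounds the terms in \eqref{c:series} only by a multiple of $1/n$. The proof in \cite{IM} changes the measure and applies Alsmeyer's estimates \cite{Als} for harmonic renewal measures. It passes between the series and $\tau(x)$ by two Spitzer-type identities from \cite{Doney} and the renewal measure of the ladder heights, and reaches $N(x)$ by an identity from \cite{KM}. The necessity of \eqref{c:R} is deduced from the earlier paper \cite{IM0}. The theorem was later extended to perturbed random walks \cite{AlsIM} and to L\'evy processes \cite{AurIM}; the latter paper takes the random walk case as an input.

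We use none of these results, and prove the single cycle
\eqref{c:R} $\Rightarrow$ \eqref{c:N} $\Rightarrow$ \eqref{c:tau} $\Rightarrow$ \eqref{c:series} $\Rightarrow$ \eqref{c:R}.
The main point is that \emph{an exponential plus a sign function} is a Lyapunov function for $N(x)$, whether $a<R$ or $a=R$. We have not seen this function used before, but the methods are classical. Drift conditions are a standard way to bound hitting and occupation times, see \cite{Hajek}. The third implication is the easy half of the cycle lemma \cite{DM,Spitzer}. The fourth is a form of the Cram\'er--Chernoff lower bound \cite{Chernoff}, of which \cite{CP} gives a different short proof. We obtain it by extracting an exponential from a positive superharmonic function, in the spirit of \cite{CD}. The device used for this, averaging a logarithm and applying Jensen's inequality, is known from work on amenable groups, for instance \cite{Roblin}.

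The two remaining theorems of \cite{IM} also admit short proofs. The first is \cite[Theorem 1.3]{IM}, where the equivalence of \eqref{c:V} and \eqref{c:R'} is quoted from \cite{IM0}. We derive all of it from Theorem \ref{thm:main} and the law of large numbers.

\begin{thm}\label{thm:rho}
For $a>0$, these three statements are equivalent:
\begin{gather}
\sum_{n\geq0}e^{an}\Prob\{S_n\leq x\}<\infty\quad\text{for some/all }x\geq0;\label{c:V}\\
\E e^{a\rho(x)}<\infty\quad\text{for some/all }x\geq0;\label{c:rho}\\
a<R,\quad\text{or}\quad a=R\ \text{ and }\ \E Xe^{-\gamma_0X}>0.\label{c:R'}
\end{gather}
\end{thm}

The second, \cite[Theorem 1.5]{IM}, needs more notation. For $0<a\leq R$, let $\Prob_\gamma$ be the law under which the steps are independent with distribution $e^{a-\gamma u}\,\Prob\{X\in\dd u\}$. Their mean is
\[
m:=\E_\gamma X=e^a\,\E Xe^{-\gamma X}=-e^a\varphi'(\gamma-).
\]
Since $\varphi$ decreases on $[0,\gamma]$ and $ue^{-\gamma u}$ is bounded above, $0\leq m<\infty$. If $a<R$, then $\gamma<\gamma_0$, and $m>0$ by convexity.

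Call $X$ \emph{$\lambda$-lattice} if $\lambda>0$ is the largest number with $X\in\lambda\Z$ a.s., and \emph{non-lattice} if there is no such number. In the non-lattice case, let $\ell$ be Lebesgue measure and $\kappa:=1/\gamma$. In the $\lambda$-lattice case, let $\ell$ be $\lambda$ times counting measure on $\lambda\Z$, put $\kappa:=\lambda/(1-e^{-\lambda\gamma})$, and take all limits $x\to\infty$ along $\lambda\N$.

\begin{thm}\label{thm:asy}
Let $0<a\leq R$. Then $0<\E_\gamma S_\tau<\infty$, and the following hold.
\begin{itemize}
\item[(a)] $\displaystyle\lim_{x\to\infty}e^{-\gamma x}\,\E e^{a\tau(x)}=\frac{\kappa\,(\E e^{a\tau}-1)}{\E_\gamma S_\tau}$.
\item[(b)] $\displaystyle\lim_{x\to\infty}e^{-\gamma x}\,\E e^{aN(x)}=\frac{e^{-a}}{\E_\gamma S_\tau}\,\E_\gamma\int_{(0,S_\tau]}e^{\gamma y}\,\E\big[e^{aN(-y)}\big]\,\ell(\dd y)$.
\item[(c)] Under \eqref{c:R'}, the variable $M:=\inf_{n\geq1}S_n$ satisfies $\Prob\{M>0\}>0$, and
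\[
\lim_{x\to\infty}e^{-\gamma x}\,\E e^{a\rho(x)}=\frac{\kappa\,e^{-a}\,(1-\E e^{-\gamma M^+})}{\E Xe^{-\gamma X}}.
\]
\end{itemize}
\end{thm}

Here, as in \cite{IM}, the key renewal theorem is used. However, (a) and (b) now come from one renewal equation, which replaces the fluctuation identity, the moment criterion for ladder heights and the analysis of the overshoot.

Section \ref{sec:proofs} contains the proofs. In Section \ref{sec:examples}, two examples illustrate the bound \eqref{eq:bound}.

\section{Proofs of the main results}\label{sec:proofs}

For $b>0$ and $y\in\R$, write $V_b(y):=\sum_{n\geq0}e^{bn}\Prob\{S_n\leq y\}\in[0,\infty]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first implication below gives its conclusion for all $x\geq0$, the next two keep $x$ fixed, and the last uses only one $x$. This takes care of ``some/all''.

\medskip\noindent
\eqref{c:R} $\Rightarrow$ \eqref{c:N}.
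Put $C:=2/(1-e^{-a})$, so that $e^{-a}C=C-2$, and choose $L\geq0$ with $\Prob\{X>L\}\leq1/C$. Define
\[
h(u):=Ce^{-\gamma u}+\sigma(u),\qquad
\sigma(u):=\begin{cases}1,&u>0,\\-1,&u\leq0.\end{cases}
\]
Then $h\geq1$ because $C\geq2$, and \eqref{eq:gamma} gives
\[
\E h(u+X)=e^{-a}Ce^{-\gamma u}+\E\sigma(u+X).
\]
For every $u$, this is at most $Ce^{-\gamma u}+(1-2e^{-\gamma u})\leq h(u)$. For $u\leq-L$ it is at most $e^{-a}h(u)$, since then $\E\sigma(u+X)\leq2\Prob\{X>L\}-1\leq-e^{-a}$.

Fix $x\geq0$ and let $\nu_n:=\#\{0\leq k<n:S_k\leq x\}$. Applied at $u=S_n-x-L$, the two estimates say that $e^{a\nu_n}h(S_n-x-L)$, $n\geq0$, is a supermartingale. As $h\geq1$,
\[
\E e^{a\nu_n}\leq h(-x-L)\leq Ce^{\gamma(x+L)}.
\]
Since $\nu_n\uparrow N(x)+1$, we obtain the second inequality in \eqref{eq:bound}.

\medskip\noindent
\eqref{c:N} $\Rightarrow$ \eqref{c:tau}.
This and the first inequality in \eqref{eq:bound} follow from $\tau(x)\leq N(x)+1$.

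\medskip\noindent
\eqref{c:tau} $\Rightarrow$ \eqref{c:series}.
Suppose that $S_n\leq x$, and choose $k<n$ with $S_k=\max_{0\leq j<n}S_j$. The partial sums of $(X_{k+1},\ldots,X_n,X_1,\ldots,X_k)$ are
\[
S_j-S_k\leq0\quad(k<j<n)\qquad\text{and}\qquad S_n+S_j-S_k\leq x\quad(0\leq j\leq k).
\]
So one of the $n$ cyclic shifts of $(X_1,\ldots,X_n)$ has no partial sum above $x$. All shifts have the same law, whence $\Prob\{S_n\leq x\}\leq n\,\Prob\{\tau(x)>n\}$. Therefore
\[
\sum_{n\geq1}\frac{e^{an}}{n}\Prob\{S_n\leq x\}\leq\E\sum_{1\leq n<\tau(x)}e^{an}\leq\frac{\E e^{a\tau(x)}}{e^a-1}.
\]

\medskip\noindent
\eqref{c:series} $\Rightarrow$ \eqref{c:R}.
Choose $\varepsilon>0$ with $p:=\Prob\{X\leq-\varepsilon\}>0$. For any $b>0$, the function $V_b$ is nondecreasing, and conditioning on the first step gives
\begin{equation}\label{eq:super}
V_b(y)\geq e^b\,\E V_b(y-X)\geq p\,V_b(y+\varepsilon),\qquad y\in\R.
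\end{equation}
Now fix $b\in(0,a)$. Then $1\leq V_b(0)<\infty$ by \eqref{c:series}. By \eqref{eq:super}, $g:=\log V_b$ is finite on $\R$ and increases by at most $\log(1/p)$ over any interval of length $\varepsilon$. Hence, along some sequence $T\to\infty$, the ratio $g(T)/T$ tends to a limit $t\in[0,\infty)$, and so does $g(T-s)/T$, locally uniformly in $s\in\R$. Along this sequence, for every $u\in\R$,
\[
A_T(u):=\frac1T\int_0^T\big(g(y-u)-g(y)\big)\,\dd y
=\int_0^u\frac{g(-s)-g(T-s)}{T}\,\dd s\ \to\ -tu.
\]
On the other hand, by Jensen's inequality and \eqref{eq:super},
\[
\E e^{A_T(X)}\leq\frac1T\int_0^T\frac{\E V_b(y-X)}{V_b(y)}\,\dd y\leq e^{-b}.
\]
Fatou's lemma yields $\varphi(t)\leq e^{-b}$, so $b\leq R$. Letting $b\uparrow a$ gives \eqref{c:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
\eqref{c:V} $\Leftrightarrow$ \eqref{c:rho}.
For each $x\geq0$, take expectations in
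\[
e^{a\rho(x)}\leq\sum_{n\geq0}e^{an}\ind_{\{S_n\leq x\}}\leq\frac{e^{a\rho(x)}}{1-e^{-a}}.
\]

\medskip\noindent
\eqref{c:V} $\Leftrightarrow$ \eqref{c:R'}.
By \eqref{eq:super}, $V_a$ is finite either everywhere or nowhere. Since \eqref{c:V} implies \eqref{c:series}, Theorem \ref{thm:main} allows us to assume $a\leq R$. Then \eqref{c:R'} says that $m>0$. Put
\[
U:=\sum_{n\geq0}\Prob_\gamma\{S_n\in\cdot\},\qquad K:=\sup_{y\in\R}U([y,y+1]),
\]
so that $V_a(x)=\int_{(-\infty,x]}e^{\gamma y}\,U(\dd y)$. Splitting the integral into unit intervals gives $V_a(x)\leq Ke^{\gamma x}/(1-e^{-\gamma})$. Restarting the walk at its first visit to $[y,y+1]$ gives $K\leq U([-1,1])\leq e^\gamma V_a(1)$. Thus \eqref{c:V} holds if and only if $K<\infty$. It is classical that this happens exactly when $m>0$. We recall the argument, whose second half is due to Chung and Ornstein \cite{CO}.

If $m>0$, the strong law of large numbers provides $k\in\N$ such that $q:=\Prob_\gamma\{S_n>1\text{ for all }n\geq k\}>0$. At most $k$ of the events
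\[
\{S_j\in[y,y+1],\ S_{j+n}-S_j>1\text{ for all }n\geq k\},\qquad j\geq0,
\]
can occur together. Summing their probabilities shows that $K\leq k/q$.

If $m=0$, then $\Prob_\gamma\{|S_j|\leq\delta j\}\to1$ for each $\delta>0$, while
\[
\sum_{j=1}^n\Prob_\gamma\{|S_j|\leq\delta j\}\leq U([-\delta n,\delta n])\leq(2\delta n+1)K.
\]
Dividing by $n$ and letting $n\to\infty$ gives $K\geq1/(2\delta)$. Hence $K=\infty$.
\end{proof}

Only the last proof relies on outside results, namely on two textbook facts about random walks started at $0$.
\begin{itemize}
\item[(F1)] If the steps have finite nonnegative mean and are not a.s.\ zero, then the walk enters $(0,\infty)$ a.s.\ \cite[Section XII.2]{Feller}.
\item[(F2)] (Key renewal theorem \cite[Sections XI.1 and XI.9]{Feller}.) Suppose that the steps have mean $\mu\in(0,\infty)$ and the same lattice type and span as $X$, and let $W$ be the renewal measure of the walk. Let $z\geq0$ be a Borel function on $[0,\infty)$ that is continuous Lebesgue-a.e.\ and bounded by a multiple of $e^{-\gamma u}$, hence directly Riemann integrable. Then
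\[
\lim_{x\to\infty}\int_{(-\infty,x]}z(x-y)\,W(\dd y)=\frac1\mu\int_{[0,\infty)}z\,\dd\ell.
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
The time $\tau$ is a.s.\ finite under $\Prob$ by Theorem \ref{thm:main}, and under $\Prob_\gamma$ by (F1). Summing over its values gives
\begin{equation}\label{eq:tilt}
\E e^{a\tau}F(S_\tau)=\E_\gamma e^{\gamma S_\tau}F(S_\tau)
\end{equation}
for Borel $F\geq0$. In particular $\E_\gamma e^{\gamma S_\tau}=\E e^{a\tau}<\infty$, so $0<\E_\gamma S_\tau<\infty$.

Moreover, $S_\tau$ has the same lattice type and span as $X$. Indeed, suppose that $S_\tau\in d\Z$ a.s. Then $X^+\in d\Z$ a.s., because $S_\tau=X$ on $\{X>0\}$. Given any value $X_1\leq0$, the steps $X_2,\ldots,X_\tau$ are all positive with positive probability, and then $X_1=S_\tau-X_2-\ldots-X_\tau\in d\Z$. So $X\in d\Z$ a.s. The converse is obvious.

\medskip\noindent
(a) and (b). For $x\in\R$, put
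\[
f(x):=\E e^{a\tau(x)}\ \text{ in case (a)},\qquad
f(x):=\E e^{a\#\{n\geq0:\,S_n\leq x\}}\ \text{ in case (b)}.
\]
In both cases $f$ is finite and nondecreasing. For $x\geq0$ the walk stays in $(-\infty,x]$ before time $\tau$, so the strong Markov property gives $f(x)=\E e^{a\tau}f(x-S_\tau)$. By \eqref{eq:tilt}, the locally bounded function $w(x):=e^{-\gamma x}f(x)$ solves the renewal equation
\[
w(x)=z(x)+\E_\gamma w(x-S_\tau)\ind_{\{S_\tau\leq x\}},\qquad x\geq0,
\]
where
\[
z(x):=\E_\gamma w(x-S_\tau)\ind_{\{S_\tau>x\}}\leq e^{-\gamma x}f(0)\,\E e^{a\tau}.
\]
Iterating the equation shows that $w(x)=\int_{[0,x]}z(x-y)\,W(\dd y)$, with $W$ the renewal measure of the $\Prob_\gamma$-law of $S_\tau$. The function $z$ is a.e.\ continuous, since $e^{\gamma x}z(x)=f(x)-\E e^{a\tau}f(x-S_\tau)\ind_{\{S_\tau\leq x\}}$ is a difference of nondecreasing functions. By (F2) and Fubini's theorem,
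\[
\lim_{x\to\infty}w(x)=\frac{1}{\E_\gamma S_\tau}\,\E_\gamma\int_{(0,S_\tau]}e^{\gamma y}f(-y)\,\ell(\dd y).
\]
In case (a), $f(-y)=1$ for $y>0$. The inner integral is then $\kappa(e^{\gamma S_\tau}-1)$, and \eqref{eq:tilt} gives the claim. In case (b), it suffices to note that $f(-y)=\E e^{aN(-y)}$ for $y>0$ and $f(x)=e^a\,\E e^{aN(x)}$ for $x\geq0$.

\medskip\noindent
(c) By Theorem \ref{thm:rho}, every $\rho(x)$ is a.s.\ finite. Hence $S_n\to\infty$ a.s., and the infimum $M$ is attained. Following \cite{IM}, decompose at the last visit: for $x\geq0$ and $n\geq0$,
\[
\Prob\{\rho(x)=n\}=\int_{(-\infty,x]}\Prob\{M>x-y\}\,\Prob\{S_n\in\dd y\}.
\]
Multiply by $e^{an}$ and sum over $n$. With $U$ as in the previous proof, this gives
\[
e^{-\gamma x}\,\E e^{a\rho(x)}=\int_{(-\infty,x]}z(x-y)\,U(\dd y),\qquad z(u):=e^{-\gamma u}\,\Prob\{M>u\}.
\]
The left-hand side is positive, so $\Prob\{M>0\}>0$. Since $m>0$, (F2) shows that the right-hand side converges to
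\[
\frac1m\,\E\int_{[0,M^+)}e^{-\gamma u}\,\ell(\dd u)=\frac{\kappa\,(1-\E e^{-\gamma M^+})}{e^a\,\E Xe^{-\gamma X}}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

By Theorem \ref{thm:asy}, the bound \eqref{eq:bound} always has the correct order in $x$. The first example compares it with an exact value at the critical exponent. The second shows that it does not require independence.

\begin{ex}[Nearest-neighbour steps]
Let $X$ take the values $1$ and $-1$ with probabilities $p\in(1/2,1)$ and $q=1-p$. Then $e^{-R}=2\sqrt{pq}$ and $e^{\gamma_0}=\sqrt{p/q}$. With $a=R$ and $L=1$, \eqref{eq:bound} reads
\[
\E e^{R\tau(x)}\leq\E e^{R(N(x)+1)}\leq\frac{2}{1-2\sqrt{pq}}\Big(\frac pq\Big)^{(x+1)/2}.
\]
Under $\Prob_{\gamma_0}$ the walk is symmetric, so for integer $x\geq0$ the exact value is $\E e^{R\tau(x)}=\E_{\gamma_0}e^{\gamma_0S_{\tau(x)}}=(p/q)^{(x+1)/2}$. Since $m=0$, Theorem \ref{thm:rho} gives $\E e^{R\rho(x)}=\infty$.
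\end{ex}

\begin{ex}[Dependent steps]
Let $(X_n)_{n\geq1}$ be any real sequence adapted to a filtration $(\mathcal F_n)_{n\geq0}$. Suppose that, for constants $a,\gamma>0$ and $L\geq0$,
\[
\E\big[e^{-\gamma X_{n+1}}\,\big|\,\mathcal F_n\big]\leq e^{-a}
\quad\text{and}\quad
\Prob\{X_{n+1}>L\mid\mathcal F_n\}\leq\frac{1-e^{-a}}{2}
\]
a.s.\ for all $n\geq0$. The supermartingale property in the proof of \eqref{c:R} $\Rightarrow$ \eqref{c:N} uses only these two inequalities. Hence \eqref{eq:bound} holds for the partial sums of $(X_n)_{n\geq1}$.
\end{ex}

\end{document}
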